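\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\rd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sp}{{\mathbb S}^{d-1}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\sr}{{\mathsf r}}
\newcommand{\st}{{\mathsf t}}
\newcommand{\sfc}{{\mathsf c}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}

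\begin{document}

\title[Dirac operators without absolutely continuous spectrum]{Massless Dirac operators without absolutely continuous spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every dimension $d\geq 2$ a small, smooth, decaying electrostatic potential can remove the entire absolutely continuous spectrum of the massless Dirac operator. Klein tunneling rules this out in one dimension and for radial potentials. We prove that purely singular continuous spectrum is generic among potentials with $\int|V|^p\langle x\rangle^{1-d}\rd x<\infty$ for all $p>1$. Thus the Dirac version of Simon's $L^2$ conjecture, proved by Denisov for mass type potentials, is false for electrostatic ones. The same spectral type is generic among potentials of size $o(|x|^{-1/2}\log|x|)$. As an application, the topologically protected spectrum of a domain wall in three or more dimensions need not have an absolutely continuous component.
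\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
In one dimension, square integrability of the potential is the borderline for the stability of absolutely continuous spectrum. Pearson \cite{Pearson} destroyed this spectrum by means of sparse potentials outside $L^2$, and Deift and Killip \cite{DK} proved that it survives every perturbation in $L^2$. Simon \cite{Simon00} conjectured that for $-\Delta+V$ on $\R^d$ the corresponding condition is
\begin{align}\label{Simon condition}
\int_{\R^d}|V(x)|^2\langle x\rangle^{1-d}\,\rd x<\infty.
\end{align}
This was recently disproved by Becker and Yang \cite{BY}.

For the massless Dirac operator the known results point in the opposite direction. Let $\alpha_1,\ldots,\alpha_d$ be Hermitian $N\times N$ matrices with $\alpha_j\alpha_k+\alpha_k\alpha_j=2\delta_{jk}$, and let
\begin{align*}
D=-\I\sum_{j=1}^d\alpha_j\partial_j\quad\mbox{on}\quad\cH=L^2(\R^d;\C^N).
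\end{align*}
Denisov \cite[Theorem 3.1]{Denisov} proved the analogue of Simon's conjecture for mass type potentials in $\R^3$. If $\alpha_0$ is the fourth Dirac matrix and $V$ is real, bounded and satisfies \eqref{Simon condition}, then $\sigma_{\rm ac}(D+V\alpha_0)=\R$; see also \cite{DenKis}. His theorem does not cover the operator
\begin{align*}
D_V=D+V,\qquad V:\R^d\to\R,
\end{align*}
which describes a massless particle in an electric field, for instance an electron in gated graphene.

The operator $D_V$ has a stability mechanism of its own, known as Klein tunneling \cite{KNG}: an electrostatic barrier of any shape and height is perfectly transparent at normal incidence. For $d=1$ this means that $D_V$ is unitarily equivalent to $D$. If $V$ is radial, the same gauge transformation turns each partial wave operator into a one-dimensional Dirac operator with a potential of size $1/r$. This is square integrable at infinity, so that $\sigma_{\rm ac}(D_V)=\R$ without any decay assumption on $V$. We refer to Schmidt \cite{Schmidt} for a study of the radial case and to \cite{CGLNSZ} for short-range potentials. Schmidt and Umeda \cite{SU} considered general electrostatic potentials and stressed that basic questions about them were open. To our knowledge it was not known whether $\sigma_{\rm ac}(D_V)=\R$ holds under \eqref{Simon condition}, nor whether it can fail for any bounded $V$. We settle both questions.

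\subsection{Failure of the $L^2$ conjecture}
For a bounded continuous function $w>0$ on $\R^d$, let $\cX_w$ be the space of real $V\in C^\infty(\R^d)$ such that $\partial^\gamma V=o(w)$ at infinity for all multi-indices $\gamma$, with the seminorms $\|\partial^\gamma V/w\|_\infty$. Let
\begin{align*}
\cY=\Big\{V\in\cX_1:\ \int_{\R^d}|V(x)|^p\langle x\rangle^{1-d}\,\rd x<\infty\ \mbox{ for all }p>1\Big\},
\end{align*}
with the weighted $L^p$ norms as additional seminorms. These are Fr\'echet spaces in which $C_c^\infty$ is dense.

\begin{theorem}\label{thm integral}
Let $d\geq2$. For all $V$ in a dense $G_\delta$ subset of $\cY$, the spectrum of $D_V$ is equal to $\R$ and is purely singular continuous.
\end{theorem}

\begin{remark}
(i) In particular, $\|V\|_\infty$ and the integral \eqref{Simon condition} can be arbitrarily small while $\sigma_{\rm ac}(D_V)=\emptyset$.

\noindent (ii) The matrices $\alpha_j$ are arbitrary. The theorem thus covers the graphene operator ($d=N=2$), the Weyl operator ($d=3$, $N=2$) and the operator considered in \cite{Denisov} ($d=3$, $N=4$).
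\end{remark}

The proof uses a sequence of cavities of rapidly increasing size, each of which almost closes off the region inside it. Since $V$ can only reflect at oblique incidence, the cavity is a system of mirrors. Weak parabolic mirrors, hit at a grazing angle, collect the waves leaving the origin into thin parallel beams. Far away, each beam is turned around by two plane mirrors at a right angle. All round trips have the same length, so that a wave packet recurs, and this forces its spectral measure onto a set of small Lebesgue measure. The principle of making \eqref{Simon condition} small by combining a weak concentrating element with a reflector of small angular size is that of Becker and Yang \cite{BY}. Their reflectors are radial barriers met at normal incidence, and these would be transparent here.

\subsection{Pointwise decay}
The construction behind Theorem \ref{thm integral} gives no rate of decay. A different and shorter construction does.

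\begin{theorem}\label{thm pointwise}
Let $d\geq 2$ and $w(x)\gtrsim\langle x\rangle^{-1/2}\log\langle x\rangle$. For all $V$ in a dense $G_\delta$ subset of $\cX_w$, the spectrum of $D_V$ is equal to $\R$ and is purely singular continuous.
\end{theorem}

Here each cavity is a spherical shell carrying a radial potential. Concentric shells would leave the absolutely continuous spectrum intact, so we place the center of each shell at a distance from the origin comparable to its radius. Most rays from the origin then meet the shell obliquely.

\begin{remark}
We do not decide whether the absolutely continuous spectrum can disappear for $V=\mathcal O(|x|^{-s})$ with $1/2\leq s\leq 1$, or whether $D_V$ can have pure point spectrum.
\end{remark}

\subsection{Surface states of topological insulators}
The bulk gap of a two-dimensional topological insulator is always filled with absolutely continuous edge spectrum. This was proved by Bols--Werner \cite{BW} and Bols--Cedzich \cite{BC}; see Drouot--Shapiro--Zhu \cite{DSZ} for curved edges. Our results show that the analogous statement fails in the standard continuum model of a higher dimensional interface, the domain wall of Jackiw and Rebbi \cite{JR}. With the Pauli matrices $\sigma_j$, this is the operator
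\begin{align*}
\mathbf H_V=D\otimes\sigma_3+1\otimes(-\I\sigma_2\partial_z+\sigma_1\tanh z)+V(x)\quad\mbox{on}\quad\cH\otimes L^2(\R_z;\C^2),
\end{align*}
whose bulk gap for $V=0$ is $(-1,1)$. For $d=N=2$ it models the surface of a three-dimensional strong topological insulator.

\begin{corollary}\label{cor wall}
Let $d\geq2$ and $0<\eps<1$. There exists $V\in\cY$ with $\|V\|_\infty<\eps$ such that the spectrum of $\mathbf H_V$ contains $(-1+\eps,1-\eps)$ and is purely singular continuous there.
\end{corollary}

\subsection*{Notation}
We set $\langle x\rangle=2+|x|$, $\hat x=x/|x|$ and $\alpha(\xi)=\sum_j\alpha_j\xi_j$. Potentials are always real. We write $\mu_V^\varphi$ for the spectral measure of $D_V$ in the vector $\varphi$, $\rho_V^\varphi$ for the density of its absolutely continuous part, and $R_V(z)=(D_V-z)^{-1}$. Throughout, $I=[E_1,E_2]$ is a compact interval in $(0,\infty)$, and $\cV$ stands for either $\cX_w$ or $\cY$. The notation $a\lesssim b$ means $a\leq Cb$, where $C$ may always depend on $d$, $N$ and $I$.

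\section{Definitions and preliminaries}

\subsection{Confinement}
We measure the absolutely continuous part of $\mu_V^\varphi$ on $I$ by
\begin{align*}
\Phi_V(\varphi)=\int_I\rho_V^\varphi(E)^{1/2}\,\rd E.
\end{align*}
Since $\varphi\mapsto\mu_V^\varphi(Z)^{1/2}$ is a seminorm for every Borel set $Z$, Lebesgue's differentiation theorem shows that $\Phi_V$ is a seminorm. By the Cauchy--Schwarz inequality,
\begin{align}\label{Phi bound}
\Phi_V(\varphi)\leq|I|^{1/2}\mu_V^\varphi(Z)^{1/2}+|I\setminus Z|^{1/2}\|\varphi\|,\qquad Z\subset I,
\end{align}
and in particular $\Phi_V(\varphi)\leq|I|^{1/2}\|\varphi\|$. Since $\int\rho_V^\varphi\leq\|\varphi\|^2$, we have $\Phi_{V_n}(\varphi)\to0$ if and only if $\rho_{V_n}^\varphi\to0$ in measure on $I$.

\begin{definition}\label{def confine}
We say that $\cV$ \emph{confines} $I$ if there are $W_n\in C_c^\infty(\R^d)$ such that $W_n\to0$ in $\cV$ and $\Phi_{W_n}(\varphi)\to0$ for every $\varphi\in\cH$.
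\end{definition}

\begin{lemma}\label{lemma finite sets}
Let $\mathcal D\subset\cH$ be a set whose closed span contains $\Ran\mathbf 1_I(D)$. Suppose that for every finite set $F\subset\mathcal D$ and every $\delta>0$, each neighborhood of zero in $\cV$ contains some $W\in C_c^\infty$ with $\max_{\varphi\in F}\Phi_W(\varphi)\leq\delta$. Then $\cV$ confines $I$.
\end{lemma}

\begin{proof}
Choose $W_n\to0$ such that $\Phi_{W_n}\to0$ on a countable dense subset of $\mathcal D$. The seminorms are uniformly bounded, so that $\Phi_{W_n}\to0$ on $\Ran\mathbf 1_I(D)$. If $\mathbf 1_I(D)\varphi=0$, then $\mu_{W_n}^\varphi(I)\to0$, because $\mu_{W_n}^\varphi\to\mu_0^\varphi$ weakly and $I$ is closed. Now apply \eqref{Phi bound} with $Z=I$.
\end{proof}

\subsection{Layered potentials}\label{subsection layers}
Both constructions lead to the real system
\begin{align}\label{system}
u'=-(E+m-q)v,\qquad v'=(E-m-q)u
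\end{align}
for $y=(u,v)$, where $q$ is the potential and $m$ is the momentum parallel to the layer. Indeed, let $\tau,\nu$ be orthogonal unit vectors and let $\alpha(\tau)a_0=a_0$. Since $\alpha(\tau)$ and $\alpha(\nu)$ anticommute, \eqref{system} implies that $\Psi(s)=u(s)a_0+\I v(s)\alpha(\nu)a_0$ solves
\begin{align}\label{layer equation}
\big(-\I\alpha(\nu)\partial_s+m\alpha(\tau)+q(s)-E\big)\Psi=0.
\end{align}

A wave that meets the layer at the grazing angle $\kappa\in(0,\pi/2)$ has $m=E\cos\kappa$. Given a profile $q\in C_c^\infty(\R)$, we will expose this wave to the rescaled potential
\begin{align*}
q^\kappa(s)=\sin^2\kappa\;q(s\sin\kappa).
\end{align*}
In terms of $z=s\sin\kappa$ and $\tilde v=v/\sin\kappa$, the system \eqref{system} with potential $q^\kappa$ reads
\begin{align}\label{scaled system}
\partial_zu=-\big(E(1+\cos\kappa)-q(z)\sin^2\kappa\big)\tilde v,\qquad\partial_z\tilde v=\Big(\frac{E}{1+\cos\kappa}-q(z)\Big)u.
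\end{align}
This also makes sense for $\kappa=0$. There is a unique solution with $u=\e^{\I Ez}+\sr\e^{-\I Ez}$ to the left of $\supp q$ and $u=\st\e^{\I Ez}$ to the right. The coefficients $\sr(E,\kappa)$ and $\st(E,\kappa)$ are smooth on $(0,\infty)\times[0,\pi/2)$, and $|\sr|^2+|\st|^2=1$ by the constancy of the Wronskian.

Let $\omega_\pm=\tau\cos\kappa\pm\nu\sin\kappa$ be the incident and the reflected direction, so that
\begin{align}\label{spin reflection}
\alpha(\tau)\alpha(\omega_+)\alpha(\tau)=\alpha(\omega_-).
\end{align}
If $\alpha(\omega_+)a=a$ and $a_0=\frac12(1+\alpha(\tau))a$, then $a=a_0+\tan(\kappa/2)\alpha(\nu)a_0$. Hence \eqref{layer equation}, with $m=E\cos\kappa$ and potential $q^\kappa$, has a solution with
\begin{align}\label{Psi}
\Psi(s)=\begin{cases}\e^{\I Es\sin\kappa}a+\sr\,\e^{-\I Es\sin\kappa}\alpha(\tau)a&\mbox{to the left of }\supp q^\kappa,\\ \st\,\e^{\I Es\sin\kappa}a&\mbox{to the right of }\supp q^\kappa.\end{cases}
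\end{align}
For the time reversed process we replace $\tau$ by $-\tau$ and $(u,v)$ by $(\bar u,\bar v)$. If $\alpha(\omega_+)a=-a$, this gives a solution of \eqref{layer equation} with $m=-E\cos\kappa$ such that
\begin{align}\label{Psi reversed}
\Psi(s)=\begin{cases}\e^{-\I Es\sin\kappa}a-\bar\sr\,\e^{\I Es\sin\kappa}\alpha(\tau)a&\mbox{to the left of }\supp q^\kappa,\\ \bar\st\,\e^{-\I Es\sin\kappa}a&\mbox{to the right of }\supp q^\kappa.\end{cases}
\end{align}

\section{From confinement to singular spectrum}

\subsection{Stability under local perturbations}
A cavity only needs to be analyzed when it is empty. This is the content of the next proposition, whose proof is a uniform version of the stationary approach to trace class scattering (see e.g.\ \cite[Chapter 6]{Yafaev}).

\begin{proposition}\label{prop stability}
Let $W_n$ be as in Definition \ref{def confine} and let $V_0\in C_c^\infty(\R^d)$. Then $\Phi_{V_0+W_n}(\varphi)\to0$ for every $\varphi\in\cH$.
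\end{proposition}

\begin{proof}
We may assume that $\varphi$ has compact support. Set $V_n=V_0+W_n$. All constants below are independent of $n$. Let $\chi\in C_c^\infty(\R^d)$ be real and equal to one on $\supp V_0\cup\supp\varphi$. Let $(e_k)$ be the Fourier basis of $L^2(\mathcal Q;\C^N)$ for a cube $\mathcal Q\supset\supp\chi$, and put $\varphi_k=\chi e_k$. Then $\|\varphi_k\|_{H^{-s}}\lesssim_s\langle k\rangle^{-s}$ for all $s\geq0$.

Let $I'$ be a compact interval containing $I$ in its interior, and write $P_V=\mathbf 1_{I'}(D_V)$. The potentials $V_n,W_n$ and their derivatives are uniformly bounded. By ellipticity, $P_{V_n}$ and $P_{W_n}$ are therefore uniformly bounded from $L^2$ to every $H^s$, and by duality
\begin{align}\label{rapid decay}
\|P_{V_n}\varphi_k\|+\|P_{W_n}\varphi_k\|\lesssim_s\langle k\rangle^{-s}.
\end{align}

For $z=E+\I\eta$ with $E\in I$ and $\eta>0$, let $g_n(z)=\varphi-V_0R_{V_n}(z)\varphi$. Then $R_{V_n}(z)\varphi=R_{W_n}(z)g_n(z)$ and $g_n=\chi g_n=\sum_k\langle e_k,g_n\rangle\varphi_k$. It follows that
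\begin{align*}
\eta\|R_{V_n}(z)\varphi\|^2\leq\|g_n(z)\|^2\Big(\sum_k\eta\|R_{W_n}(z)P_{W_n}\varphi_k\|^2+\mathcal O(\eta)\Big).
\end{align*}
Up to a factor $\pi$, the left side is the Poisson integral of $\mu_{V_n}^\varphi$, and the sum is the Poisson integral of the finite measure $\sum_k\mathbf 1_{I'}\mu_{W_n}^{\varphi_k}$. With $G_n(E)=\liminf_{\eta\to0}\|g_n(E+\I\eta)\|$ we obtain
\begin{align}\label{density comparison}
\rho_{V_n}^\varphi(E)^{1/2}\leq G_n(E)\sum_k\rho_{W_n}^{\varphi_k}(E)^{1/2}
\end{align}
for almost every $E\in I$ at which $G_n(E)<\infty$.

Expanding $\chi R_{V_n}(z)P_{V_n}\varphi$ in the basis $(e_k)$ gives
\begin{align*}
\|g_n(z)\|^{1/2}\lesssim1+\sum_k|\langle P_{V_n}\varphi_k,R_{V_n}(z)\varphi\rangle|^{1/2}.
\end{align*}
The $k$th inner product is the Cauchy transform of a complex measure of total variation at most $\|P_{V_n}\varphi_k\|\|\varphi\|$. By Kolmogorov's weak type inequality, the integral of the $k$th term over $E\in I$ is $\mathcal O(\|P_{V_n}\varphi_k\|^{1/2})$, uniformly in $\eta$. Fatou's lemma and \eqref{rapid decay} yield $\int_IG_n^{1/2}\,\rd E\lesssim1$, so that $(G_n)$ is bounded in measure.

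The integral over $I$ of the sum in \eqref{density comparison} is $\sum_k\Phi_{W_n}(\varphi_k)$. This tends to zero by dominated convergence, since $\Phi_{W_n}(\varphi_k)\lesssim\|P_{W_n}\varphi_k\|$. Thus $\rho_{V_n}^\varphi\to0$ in measure on $I$.
\end{proof}

\subsection{Generic potentials}

\begin{proposition}\label{prop generic}
Suppose that, for every choice of the matrices $\alpha_j$, the space $\cV$ confines every compact interval $I\subset(0,\infty)$. Then for all $V$ in a dense $G_\delta$ subset of $\cV$ the spectrum of $D_V$ is equal to $\R$ and is purely singular continuous.
\end{proposition}

\begin{proof}
Every $V\in\cV$ vanishes at infinity, so that $\sigma(D_V)=\R$ by Weyl's theorem.

Fix $I$, $\varphi$ and $k\geq1$. Let $\mathcal G$ be the set of $V\in\cV$ for which there is a compact set $Z\subset I$ with $|I\setminus Z|<1/k$ and $\mu_V^\varphi(Z)<1/k$. It is open, because $V\mapsto\mu_V^\varphi(Z)$ is upper semicontinuous for compact $Z$. Let $V_0\in C_c^\infty$ and $V_n=V_0+W_n$. By Proposition \ref{prop stability}, for large $n$ we have $\rho_{V_n}^\varphi<(2k|I|)^{-1}$ on $I$ outside a set of measure less than $1/k$. We remove this set and a null set carrying the singular part of $\mu_{V_n}^\varphi$, and choose $Z$ in the remainder by inner regularity. This shows that $V_n\in\mathcal G$. Hence $\mathcal G$ is dense.

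Intersect these sets over all $k$, all $\varphi$ in a countable dense set, and a sequence of intervals exhausting $(0,\infty)$. By \eqref{Phi bound}, we obtain a dense $G_\delta$ set on which $D_V$ has no absolutely continuous spectrum in $(0,\infty)$. Replacing $(\alpha_j,V)$ by $(-\alpha_j,-V)$ gives the same for $(-\infty,0)$.

In a complete metric space of self-adjoint operators whose topology implies strong resolvent convergence, the operators without eigenvalues form a $G_\delta$ set \cite[Theorem 1.1]{Simon95}. It remains to see that this set is dense in $\cV$. Let $V\in C_c^\infty$ and $D_V\psi=E\psi$ with $\psi\in\cH$. Applying $D+E-V$ gives
\begin{align*}
-\Delta\psi=(E-V)^2\psi+\I\alpha(\nabla V)\psi.
\end{align*}
If $E\neq0$, then $\psi$ vanishes outside a ball by Rellich's theorem \cite{Rellich}, and everywhere by unique continuation \cite{Aronszajn}. If $D_{\lambda V}\psi=0$, then $\psi=-\lambda G*(V\psi)$, where $G(x)=\mathrm{const}\cdot\alpha(x)|x|^{-d}$ is the fundamental solution of $D$. The operator $\psi\mapsto G*(V\psi)$ is compact on $L^2$ of a ball containing $\supp V$. Therefore $D_{\lambda V}$ has no eigenvalues for all but countably many $\lambda\in\R$, and we let $\lambda\to1$.
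\end{proof}

\section{Off-center shells}

\subsection{Partial waves}
We recall the separation of variables, see \cite[Section 4.6]{Thaller} and \cite{KY}. In polar coordinates,
\begin{align*}
D=-\I\alpha(\hat x)\Big(\partial_r+\frac{d-1}{2r}-\frac Kr\Big),\qquad K=\frac{d-1}2-\sum_{i<k}\alpha_i\alpha_k(x_i\partial_k-x_k\partial_i).
\end{align*}
The operator $K$ acts in the angular variables. It is self-adjoint, it anticommutes with $\alpha(\hat x)$, and its spectrum lies in $\frac12\mathbb Z\setminus\{0\}$. Thus $|K|$ commutes with $D_W$ if $W$ is radial. If $K\Theta=j\Theta$ with $j>0$, then for spinors of the form
\begin{align*}
r^{-(d-1)/2}\big((u-v)\Theta+\I(u+v)\alpha(\hat x)\Theta\big)
\end{align*}
the equation $D_W\psi=E\psi$ is the system \eqref{system} in the variable $r$, with $m=j/r$ and $q=W$.

Suppose that $W$ is supported in $L\leq r\leq2L$ and that $E>0$. Let $y$ be a nonzero real solution that is square integrable at $r=0$. Let $y_0$ be the solution for $W=0$ that agrees with $y$ for $r\leq L$. The eigenfunction expansion of the partial wave operator on $(0,\infty)$ is given, up to a universal constant, by the kernel $y(r)/\lim_{r\to\infty}|y(r)|$; see \cite{Weidmann}. Consequently, if $|K|\psi=j\psi$ and $\psi$ is supported in $r\leq L$, then
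\begin{align}\label{density ratio}
\rho_W^\psi(E)=a_j(E)^2\rho_0^\psi(E),\qquad a_j(E)=\lim_{r\to\infty}\frac{|y_0(r)|}{|y(r)|}.
\end{align}

Now let $E\in I$ and $j\leq E_1L/2$. For $r\geq L$ the quantity $(E-m)u^2+(E+m)v^2$ is comparable to $|y|^2$. Wherever the potential vanishes, its derivative is $m'(v^2-u^2)$. Since $\int_L^\infty|m'|\,\rd r\leq E_1/2$, Gronwall's inequality gives
\begin{align}\label{aj bound}
a_j(E)\lesssim\frac{|y(L)|}{|y(2L)|}.
\end{align}

\subsection{Proof of Theorem \ref{thm pointwise}}
By Proposition \ref{prop generic} it suffices to verify the hypothesis of Lemma \ref{lemma finite sets} with $\mathcal D=C_c^\infty(\R^d;\C^N)$. Fix $F$ and $\delta$. For parameters $0<\theta\leq1/2$ and $0<\lambda<E_1/2$, let $K_L$ be the operator $K$ with center $x_L=(\theta L,0,\ldots,0)$, and set
\begin{align*}
\Pi_L=\mathbf 1_{[\lambda,E_1/2]}(|K_L|/L).
\end{align*}
We have $K_L=K+\theta LB$, where $B=\sum_{k\geq2}\alpha_1\alpha_k\partial_k$ is essentially self-adjoint on $\mathcal D$. Since $d\geq2$ and $B^2=-\sum_{k\geq2}\partial_k^2$, the operator $B$ has no eigenvalues. By \cite[Corollary VIII.1.6, Theorem VIII.1.15]{Kato}, $K_L/L\to\theta B$ in the strong resolvent sense and $\Pi_L\to\mathbf 1_{[\lambda,E_1/2]}(\theta|B|)$ strongly as $L\to\infty$. Choosing first $\theta$ and then $\lambda$ small, we achieve
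\begin{align}\label{bad channels}
\|(1-\Pi_L)\varphi\|\leq\delta\quad\mbox{for }\varphi\in F\mbox{ and all large }L.
\end{align}

Let $q$ be the random function of Lemma \ref{lemma random} below, with
\begin{align*}
\mathcal K=I\times[\lambda/2,E_1/2],\qquad T=L,\qquad\eps=L^{-1/2}(\log L)^{3/4},
\end{align*}
and let $W(x)=q(|x-x_L|-L)$. This potential is supported in $L/2\leq|x|\leq3L$, and each of its derivatives is $\mathcal O(\eps)$. Hence $W\to0$ in $\cX_w$ as $L\to\infty$, uniformly over the realizations of $q$.

For $\lambda L\leq j\leq E_1L/2$ and $L\leq r\leq2L$ we have $m=j/r\in[\lambda/2,E_1/2]$ and $|m'|\lesssim1/L=o(\eps^2)$. The value $y(L)$ does not depend on $q$. Lemma \ref{lemma random} and \eqref{aj bound} therefore give
\begin{align*}
\E\,a_j(E)\leq C\exp(-c(\log L)^{3/2}),\qquad E\in I,
\end{align*}
with constants independent of $j$, $E$ and $L$. The vector $\Pi_L\varphi$ is a sum of $\mathcal O(L)$ eigenvectors of $|K_L|$, each of norm at most $\|\varphi\|$. For large $L$ they are supported in $|x-x_L|\leq L$, because $\varphi$ is. By \eqref{density ratio},
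\begin{align*}
\E\sum_{\varphi\in F}\Phi_W(\Pi_L\varphi)\leq C_FL\exp(-c(\log L)^{3/2})\longrightarrow0.
\end{align*}
Together with \eqref{bad channels}, this shows that for large $L$ some realization of $W$ satisfies $\Phi_W(\varphi)\lesssim\delta$ for all $\varphi\in F$. \qed

\section{Mirror cavities}

Let $\mathcal A$ be the set of smooth functions $A:\R\times\Sp\to\C^N$ that are supported in $I\times\Sp$ and satisfy $|A|\leq1$ and $\alpha(\omega)A(E,\omega)=A(E,\omega)$. The vectors
\begin{align*}
\varphi[A](x)=\int_I\int_{\Sp}\e^{\I E\omega\cdot x}A(E,\omega)\Big(\frac E{2\pi}\Big)^{(d-1)/2}\rd\omega\,\rd E,\qquad A\in\mathcal A,
\end{align*}
span a dense subspace of $\Ran\mathbf 1_I(D)$. We have $\|\varphi[A]\|^2=2\pi\|A\|_{L^2}^2$, and $D$ acts on $A$ as multiplication by $E$. Stationary phase gives the familiar asymptotics (see \cite{Wilcox})
\begin{align}\label{radiation}
\e^{-\I tD}\varphi[A]=\sfc^{\pm1}|x|^{-(d-1)/2}\int_I\e^{\I E(\pm|x|-t)}A(E,\pm\hat x)\,\rd E+o(1)
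\end{align}
in $\cH$ as $t\to\pm\infty$, where $\sfc=\e^{-\I\pi(d-1)/4}$.

Fix $0<\delta<1/10$. By Lemma \ref{lemma profiles} below there are profiles $q_1,q_2\in C_c^\infty(\R)$ and a number $\beta_0\in(0,1/10)$ such that the associated coefficients satisfy
\begin{equation}\label{profiles}
\begin{gathered}
|\st_1(E,\kappa)|+|\sr_1(E,\kappa)-\sr_1(E,0)|\leq\delta^2\quad(E\in I,\ 0\leq\kappa\leq\beta_0),\\
\|\st_2(\cdot,\pi/4)\|_{L^2(I)}\leq\delta^2.
\end{gathered}
\end{equation}
Here $q_2$ can be taken as small as we like in any given $C^k$ norm. We set $Q=\delta^{-2}$ and introduce two more parameters, $\Lambda\geq10Q^2$ and $0<\beta\leq\beta_0$. In this section the constants implied by $\lesssim$ are independent of all these choices. The symbols $\mathcal O$ and $o$ refer to the limit $L\to\infty$ with everything else fixed.

\subsection{Ray geometry}
By Vitali's theorem there is a finite family of disjoint closed caps in $\Sp$, of angular radii at most $\beta$, that is invariant under $\omega\mapsto-\omega$ and covers the sphere up to a set of measure at most $\delta^2$. Consider one cap, with center $e$ and radius $b$, and let $\Gamma$ be the open cone over it. Choose a unit vector $f\perp e$, the same one for a cap and its antipode. With $h=1-\cos b$ and $X^\perp=X-(X\cdot e)e$, define a piece of a paraboloid and a roof by
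\begin{align*}
\Sigma_1&=\{X:\ |X|-X\cdot e=h,\ 1<|X|<Q^2\},\\
\Sigma_2&=\{X:\ X\cdot e+|X\cdot f|=\Lambda-h,\ X\cdot f\neq0,\ |X^\perp|<bQ\}.
\end{align*}
Let $\Omega\subset\Sp$ be the union, over all caps, of the directions $\omega$ of those points of $\Sigma_1$ for which $\omega\cdot f\neq0$. It is open, and its complement has measure $\lesssim\delta^2+Q^{1-d}\lesssim\delta^2$. It is invariant under the commuting involutions
\begin{align*}
\omega\mapsto-\omega,\qquad\omega\mapsto\omega^*=\omega-2(\omega\cdot f)f.
\end{align*}

We follow the ray that leaves the origin in a direction $\omega\in\Omega$. Let $2\kappa=2\kappa(\omega)$ be the angle between $\omega$ and $e$, and let $\sigma=\sigma(\omega)=\sgn(\omega\cdot f)$.
\begin{enumerate}
\item[a)] The ray meets $\Sigma_1$ at the point $Y_1(\omega)$ determined by $\sin\kappa=|Y_1|^{-1/2}\sin(b/2)$. In the notation of Subsection \ref{subsection layers}, the grazing angle is $\kappa$, and
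\begin{align*}
\nu_1=\frac{\omega-e}{|\omega-e|},\qquad\tau_1=\frac{\omega+e}{|\omega+e|}.
\end{align*}
The reflected ray has direction $e$. Along it $|X^\perp|=|Y_1|\sin2\kappa<bQ$, and the length traveled from the origin is $X\cdot e+h$.
\item[b)] It then meets $\Sigma_2$ at the grazing angle $\pi/4$, with
\begin{align*}
\nu_2=\frac{e+\sigma f}{\sqrt2},\qquad\tau_2=\frac{e-\sigma f}{\sqrt2}.
\end{align*}
The reflected ray has direction $-\sigma f$, and along it the length traveled is $\Lambda-\sigma X\cdot f$.
\item[c)] At length exactly $\Lambda$ it reaches the hyperplane $X\cdot f=0$, at a point $P(\omega)$.
\end{enumerate}

The surfaces $\Sigma_1$, $\Sigma_2$ and the broken ray lie in $\Gamma$. So do the two transmitted rays, that is, the straight continuations through $\Sigma_1$ and $\Sigma_2$. None of these rays meets a mirror again. This is clear except for the ray transmitted through $\Sigma_1$. That ray makes an angle $2\kappa\geq b/(2Q)$ with $e$, whereas the points of $\Sigma_2$ make an angle of at most $2bQ/\Lambda\leq b/(5Q)$.

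On each half $\{\sigma=\pm1\}$ of the part of $\Omega$ in a cap, $P$ is a diffeomorphism onto an open subset of the hyperplane. Reflections preserve the cross section of a ray tube, so its Jacobian is $|Y_1(\omega)|^{d-1}$. The functions $P$, $|Y_1|$ and $\kappa$ are invariant under $\omega\mapsto\omega^*$, while $\sigma$ changes sign.

The two reflections act on spinors by the unitary matrix $U(\omega)=\alpha(\tau_2)\alpha(\tau_1)$. Both $\tau_1$ and $\tau_2$ change sign under $\omega\mapsto-\omega$. This and \eqref{spin reflection} give
\begin{align}\label{U properties}
U(-\omega)=U(\omega),\qquad U(\omega)\alpha(\omega)U(\omega)^{-1}=-\sigma(\omega)\alpha(f).
\end{align}

\subsection{The potential}
Choose $\chi_0\in C_c^\infty(\Omega;[0,1])$, invariant under both involutions and equal to one outside a subset of $\Sp$ of measure $\lesssim\delta^2$. Let $\Sigma$ be the union of all the surfaces $\Sigma_1,\Sigma_2$, with unit normal $\nu$ oriented as above. Choose $\chi\in C_c^\infty(\Sigma;[0,1])$ equal to one near all points where the rays with $\omega\in\supp\chi_0$ are reflected. We write $X=x/L$, and near $\supp\chi$ we use the coordinates
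\begin{align*}
X=Y+L^{-1}s\,\nu(Y),\qquad Y\in\Sigma,\ s\in\R.
\end{align*}
Put $q_Y=q_1^\kappa$ for $Y\in\Sigma_1$, where $\kappa$ is the grazing angle at $Y$, and $q_Y=q_2^{\pi/4}$ for $Y\in\Sigma_2$. All $q_Y$ are supported in a common interval $(-s_0,s_0)$. For large $L$ we can thus define $W_L\in C_c^\infty(\R^d)$ by
\begin{align*}
W_L(x)=\chi(Y)q_Y(s).
\end{align*}

\begin{lemma}\label{lemma size}
For every multi-index $\gamma$ and every $p>1$,
\begin{align*}
\limsup_{L\to\infty}\|\partial^\gamma W_L\|_\infty&\leq\beta^2\|q_1^{(|\gamma|)}\|_\infty+\|q_2^{(|\gamma|)}\|_\infty,\\
\limsup_{L\to\infty}\int|W_L|^p\langle x\rangle^{1-d}\,\rd x&\lesssim\beta^{2p-2}\|q_1\|_{L^p}^p+(Q/\Lambda)^{d-1}\|q_2\|_{L^p}^p.
\end{align*}
\end{lemma}

\begin{proof}
We have $\nabla_xs=\nu(Y)$, and every $x$-derivative of a function of $Y$ is $\mathcal O(1/L)$. This gives the first bound. The second limit is at most
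\begin{align*}
\int_\Sigma\|q_Y\|_{L^p}^p|Y|^{1-d}\,\rd S(Y).
\end{align*}
On $\Sigma_1$ we have $\|q_Y\|_{L^p}^p=(\sin\kappa)^{2p-1}\|q_1\|_{L^p}^p$ and $\kappa\leq\beta$, and $\sin\kappa\,|Y|^{1-d}\rd S$ is the element of solid angle. This gives the first term. The roof of a cap of radius $b$ has area $\lesssim(bQ)^{d-1}$ and lies in $|Y|\geq\Lambda/2$. Since the caps are disjoint, $\sum b^{d-1}\lesssim1$, and we obtain the second term.
\end{proof}

\subsection{Propagation of pulses}
For a smooth function $B(E,\omega)$ supported in $I\times\supp\chi_0$ we define a pulse near the hyperplanes $x\cdot f=0$. If $X=x/L$ lies in the cone of a cap, let
\begin{align*}
\cT_L^\pm[B](x)=\sum_{\omega}(L|Y_1(\omega)|)^{-(d-1)/2}\int_I\e^{\mp\I E\sigma(\omega)x\cdot f}B(E,\omega)\,\rd E,
\end{align*}
where the sum is over the (at most two) directions $\omega\in\Omega$ in this cap with $P(\omega)=X-(X\cdot f)f$. Outside the cones we set $\cT_L^\pm[B]=0$. Plancherel's theorem and the properties of $P$ give
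\begin{align}\label{T properties}
\|\cT_L^\pm[B]\|\lesssim\|B\|_{L^2},\qquad\cT_L^-[B]=\cT_L^+[B(E,\omega^*)].
\end{align}
We abbreviate $H_L=D_{W_L}$, $\sr^+(E,\omega)=\sr_1(E,\kappa(\omega))\sr_2(E,\pi/4)$ and $\sr^-=\overline{\sr^+}$.

\begin{proposition}\label{prop pulses}
If $A\in\mathcal A$ is supported in $I\times\supp\chi_0$, then
\begin{align*}
\limsup_{L\to\infty}\big\|\e^{\mp\I\Lambda LH_L}\varphi[A]-\sfc^{\pm1}\cT_L^\pm\big[\sr^\pm U(\omega)A(E,\pm\omega)\big]\big\|\lesssim\delta^2.
\end{align*}
\end{proposition}

\begin{proof}
We treat the upper sign first, by constructing an approximate solution for $L/2\leq t\leq\Lambda L$.

\emph{Step 1: Waves between the mirrors.} For each half cap we use five waves of the form $\e^{\I ELS(X)}a(E,X)$, one for each of the ray segments described above. The three segments of the broken ray carry
\begin{align*}
S_1&=|X|,&a_1&=\sfc\,|X|^{-(d-1)/2}A(E,\hat X),\\
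S_2&=X\cdot e+h,&a_2&=\sr_1\alpha(\tau_1)a_1\ \mbox{ on }\Sigma_1,\\
S_3&=\Lambda-\sigma X\cdot f,&a_3&=\sr_2\alpha(\tau_2)a_2\ \mbox{ on }\Sigma_2,
\end{align*}
where $a_2$ and $a_3$ are extended to be constant in the directions $e$ and $f$, respectively. The two transmitted rays carry $(S_1,\st_1a_1)$ and $(S_2,\st_2a_2)$. The coefficients $\sr_i,\st_i$ are evaluated at the grazing angle of the ray. Each pair $(S,a)$ is smooth near its family of segments and satisfies
\begin{align*}
|\nabla S|=1,\qquad\alpha(\nabla S)a=a,\qquad2\nabla S\cdot\nabla a+(\Delta S)a=0.
\end{align*}
Since $D^2=-\Delta$, the corrected wave $\psi=(2E)^{-1}(D+E)(\e^{\I ELS}a)$ obeys
\begin{align}\label{bulk error}
\psi=\e^{\I ELS}\big(a+\mathcal O(L^{-1})\big),\qquad(D-E)\psi=-\frac{\e^{\I ELS}\Delta_Xa}{2EL^2}.
\end{align}
Here and below the remainders are supported in $E\in I$, and their $E$-derivatives obey the same bounds.

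\emph{Step 2: Waves inside the mirrors.} At a reflection point $Y$ the phases of the incident, reflected and transmitted waves have a common value $S(Y)$. Its gradient along $\Sigma$ is $\tau\cos\kappa\neq0$, where $\kappa$ is the grazing angle at $Y$. Let $\Psi(E,Y,s)$ be the solution \eqref{Psi} for the potential $q_Y$, with $a$ the incident amplitude at $Y$. In the layer $|s|\leq s_0+1$ set
\begin{align*}
\psi^{\rm layer}=\e^{\I ELS(Y)}\Psi(E,Y,s).
\end{align*}
In this layer $\nabla_x(LS(Y))=\tau\cos\kappa+\mathcal O(L^{-1})$ and $\nabla_xs=\nu$. Moreover, $\chi(Y)=1$ on the supports of all the waves if $L$ is large. By \eqref{layer equation},
\begin{align}\label{layer error}
(H_L-E)\psi^{\rm layer}=\e^{\I ELS(Y)}\mathcal O(L^{-1}).
\end{align}
The three phases satisfy $LS(X)=LS(Y)\pm s\sin\kappa+\mathcal O(L^{-1})$ in the layer, with the minus sign for the reflected wave. By \eqref{Psi}, on $s_0\leq|s|\leq s_0+1$ the function $\psi^{\rm layer}$ therefore agrees, up to $\e^{\I ELS(Y)}\mathcal O(L^{-1})$, with the sum of the incident and the reflected wave for $s<0$, and with the transmitted wave for $s>0$. We join it to these waves by a smooth cutoff in $s$. The resulting error is again of the form \eqref{layer error}.

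Finally we multiply each of the five waves by a smooth function of its phase $S$ that equals one on $[1/3,\Lambda+\eta]$ and is supported in $[1/4,\Lambda+2\eta]$. Here $\eta>0$ is so small that the third wave does not reach $\supp\chi$ on the opposite face of the roof. Let $\psi_E$ be the sum of the resulting functions over all half caps.

\emph{Step 3: Time evolution.} Set
\begin{align*}
\phi(t,x)=L^{-(d-1)/2}\int_I\e^{-\I Et}\psi_E(x)\,\rd E,\qquad L/2\leq t\leq\Lambda L.
\end{align*}
We estimate $(\I\partial_t-H_L)\phi$ by integrating by parts in $E$, which gains arbitrary powers of $\langle LS-t\rangle^{-1}$. The cutoffs in $S$ thus contribute $\mathcal O(L^{-\infty})$. The errors \eqref{bulk error} contribute $\mathcal O(L^{-2})$ in $\cH$, because the integral of $\langle LS-t\rangle^{-4}$ over the support of a wave is $\mathcal O(L^{d-1})$. The integral of $\langle LS(Y)-t\rangle^{-4}$ over a layer is $\mathcal O(L^{d-2})$, because the layer has bounded thickness and $S$ has no critical points on $\Sigma$. Hence the errors \eqref{layer error} contribute $\mathcal O(L^{-3/2})$. By Duhamel's formula,
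\begin{align}\label{Duhamel}
\e^{-\I(\Lambda-1/2)LH_L}\phi(L/2)=\phi(\Lambda L)+\mathcal O(L^{-1/2}).
\end{align}

At time $L/2$ all terms except the first wave are $\mathcal O(L^{-\infty})$, so that $\phi(L/2)=\e^{-\I LD/2}\varphi[A]+o(1)$ by \eqref{radiation}. The potential $W_L$ is supported in $|x|\geq3L/4$. By nonstationary phase, $\|W_L\e^{-\I tD}\varphi[A]\|=\mathcal O(L^{-\infty})$ for $|t|\leq L/2$. Thus the left side of \eqref{Duhamel} is $\e^{-\I\Lambda LH_L}\varphi[A]+o(1)$.

At time $\Lambda L$ the first two waves and the layers are negligible, since their phases are bounded away from $\Lambda$. The third waves add up to $\sfc\,\cT_L^+[\sr^+UA]+o(1)$. The waves transmitted through the paraboloids have disjoint supports, and by Plancherel's theorem their sum has norm at most $\sqrt{2\pi}\|\st_1A\|_{L^2}+o(1)$. In the same way, the waves transmitted through the roofs contribute at most $\sqrt{2\pi}\|\st_2A\|_{L^2}+o(1)$. By \eqref{profiles} this proves the claim for the upper sign.

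For the lower sign we take $-\Lambda L\leq t\leq-L/2$ and use the same rays with the phases $-S$. According to \eqref{radiation} the first amplitude is now $\bar\sfc\,|X|^{-(d-1)/2}A(E,-\hat X)$, and \eqref{Psi reversed} takes the place of \eqref{Psi}. Each reflection multiplies the amplitude by $-\bar\sr_i\alpha(\tau_i)$, and the product of the two factors is $\sr^-U(\omega)$. The error estimates are unchanged.
\end{proof}

\subsection{Proof of Theorem \ref{thm integral}}
We verify the hypothesis of Lemma \ref{lemma finite sets} with $\mathcal D=\{\varphi[A]:A\in\mathcal A\}$. Let a neighborhood of zero in $\cY$ and $\delta$ be given. We choose $q_1$ and a sufficiently small $q_2$ satisfying \eqref{profiles}, and after that $\Lambda$ large and $\beta$ small. By Lemma \ref{lemma size}, $W_L$ then lies in the given neighborhood for all large $L$. It remains to prove that
\begin{align}\label{goal}
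\limsup_{L\to\infty}\Phi_{W_L}(\varphi[A])\lesssim\delta,\qquad A\in\mathcal A.
\end{align}

Since $\|\varphi[(1-\chi_0)A]\|\lesssim\delta$, we may assume that $A$ is supported in $I\times\supp\chi_0$. On such amplitudes define
\begin{align*}
(\mathcal UA)(E,\omega)=U(\omega)^{-1}U(\omega^*)A(E,-\omega^*).
\end{align*}
The second identity in \eqref{U properties} and $\sigma(\omega^*)=-\sigma(\omega)$ show that $\mathcal UA\in\mathcal A$. The first identity shows that $\mathcal U^2=1$. Splitting $A$ into $\frac12(A\pm\mathcal UA)$, we may assume that $\mathcal UA=\varsigma A$ with $\varsigma\in\{1,-1\}$.

Let $\sr_0$ be a compactly supported continuous function on $\R$ that is equal to $\sr_1(E,0)\sr_2(E,\pi/4)$ on $I$. We apply Proposition \ref{prop pulses} with the upper sign to $\bar\sr_0A$ and with the lower sign to $\sr_0A$. Using the identity in \eqref{T properties}, we find
\begin{align*}
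\bar\sfc\,\e^{-\I\Lambda LH_L}\varphi[\bar\sr_0A]&\approx\cT_L^+[\sr^+\bar\sr_0UA],\\
\varsigma\,\sfc\,\e^{\I\Lambda LH_L}\varphi[\sr_0A]&\approx\cT_L^+[\sr^-\sr_0UA],
\end{align*}
with errors of norm $\lesssim\delta^2$ for large $L$. By \eqref{profiles} we have $|\sr^+\bar\sr_0-\sr^-\sr_0|\leq2\delta^2$, so the two right sides also differ by $\lesssim\delta^2$. The potentials $W_L$ are uniformly bounded and their supports move to infinity. Hence $H_L\to D$ in the strong resolvent sense, and
\begin{align*}
\varphi[\sr_0A]=\sr_0(D)\varphi[A]=\sr_0(H_L)\varphi[A]+o(1).
\end{align*}
The same holds for $\bar\sr_0$. With $\zeta_L(E)=\sfc\,\sr_0(E)\e^{\I\Lambda LE}$ we conclude that, for large $L$,
\begin{align}\label{recurrence}
\int|\bar\zeta_L-\varsigma\zeta_L|^2\,\rd\mu_{W_L}^{\varphi[A]}\lesssim\delta^4.
\end{align}

Let $Z_L$ be the set of $E\in I$ at which both $|\mathrm{Re}\,\zeta_L|\geq\delta$ and $|\mathrm{Im}\,\zeta_L|\geq\delta$. By \eqref{recurrence}, $\mu_{W_L}^{\varphi[A]}(Z_L)\lesssim\delta^2$. By \eqref{profiles}, the subset of $I$ on which $|\sr_0|<1/2$ has measure $\lesssim\delta^4$. The rest of $I$ is covered by finitely many disjoint compact intervals on which $\sr_0$ has a smooth argument. On these intervals $\arg\zeta_L$ has derivative $\Lambda L+\mathcal O(1)$. If $|\sr_0(E)|\geq1/2$ and $E\notin Z_L$, then $\arg\zeta_L(E)$ lies within $\pi\delta$ of $\frac\pi2\mathbb Z$. Therefore $|I\setminus Z_L|\lesssim\delta$ for large $L$.

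Now \eqref{Phi bound} gives $\limsup_L\Phi_{W_L}(\varphi[A])\lesssim\delta^{1/2}$, and we sharpen this to \eqref{goal} as follows. The preceding argument works with any threshold $\delta'\in[\delta^2,1]$ in place of $\delta$ in the definition of $Z_L$. It yields $\mu_{W_L}^{\varphi[A]}(Z_L)\lesssim(\delta^2/\delta')^2$ and $|I\setminus Z_L|\lesssim\delta'$. Decompose $I$ according to the thresholds $\delta'=2^k\delta^2$. By the Cauchy--Schwarz inequality, the $k$th piece contributes $\lesssim2^{-k/2}\delta$ to $\Phi_{W_L}(\varphi[A])$, and summation over $k\geq0$ proves \eqref{goal}.

Since $\delta$ was arbitrary, $\cY$ confines $I$. Proposition \ref{prop generic} completes the proof. \qed

\subsection{Proof of Corollary \ref{cor wall}}
The operator $M=-\I\sigma_2\partial_z+\sigma_1\tanh z$ anticommutes with $\sigma_3$, and
\begin{align*}
M^2=(-\partial_z^2+1-2\cosh^{-2}z)\oplus(-\partial_z^2+1).
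\end{align*}
Its kernel is spanned by $(1/\cosh z,0)$, and $M^2\geq1$ on the orthogonal complement. The subspace $\cH\otimes\ker M$ reduces $\mathbf H_V$, which acts on it as $D_V$. On the complement of this subspace $\mathbf H_0^2\geq1$, so that $\mathbf H_V$ has no spectrum in $(-1+\eps,1-\eps)$ there if $\|V\|_\infty<\eps$. Now take $V$ from Theorem \ref{thm integral}. \qed

\section{Technical tools}

\subsection{Random barriers}
The following lemma combines Pearson's phase averaging \cite{Pearson} with the Pr\"ufer variable method for weak random potentials, see Kiselev--Last--Simon \cite{KLS}. The assumption $m>0$ excludes normal incidence.

\begin{lemma}\label{lemma random}
Let $\mathcal K$ be a compact subset of $\{(E,m):0<m<E\}$. There are positive constants $\eps_0,c,C,C_0,C_1,\ldots$ with the following property. For $0<\eps\leq\eps_0$ and $T\geq1$ there is a random function $q\in C_c^\infty((0,T))$ with $\|q^{(k)}\|_\infty\leq C_k\eps$ for all $k$, such that
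\begin{align*}
\E\,\frac{|y(0)|}{|y(T)|}\leq C\e^{-c\eps^2T}
\end{align*}
whenever $y$ is a real solution of \eqref{system} with nonrandom data $E$, $m\in C^1([0,T])$ and $y(0)\neq0$ satisfying $(E,m(s))\in\mathcal K$ and $|m'(s)|\leq c\eps^2$ on $[0,T]$.
\end{lemma}

\begin{proof}
All estimates are uniform on $\mathcal K$. Assume first that $m$ is constant, and let $k=\sqrt{E^2-m^2}$. In the variable $\zeta=\sqrt{E-m}\,u+\I\sqrt{E+m}\,v$ the system becomes
\begin{align*}
\zeta'=\I k\zeta-\frac{\I q}k(E\zeta+m\bar\zeta).
\end{align*}
Fix a nonzero $q_0\in C_c^\infty((0,1))$ with $q_0\geq0$, supported so close to zero that $2ks\leq1$ on its support for all $(E,m)\in\mathcal K$. Then
\begin{align*}
\varrho=\frac mk\Big|\int q_0(s)\e^{-2\I ks}\,\rd s\Big|
\end{align*}
is bounded below on $\mathcal K$. For $q=tq_0$ we have $\zeta(1)=A\zeta(0)+B\bar\zeta(0)$. Here $|A|^2-|B|^2=1$, because the system is trace free, and $|B|^2=\varrho^2t^2+\mathcal O(|t|^3)$ by first order perturbation theory. With $\theta=\arg\zeta(0)$, expand
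\begin{align*}
\frac{|\zeta(0)|}{|\zeta(1)|}=|A+B\e^{-2\I\theta}|^{-1}=1+tF_1(\theta)+t^2F_2(\theta)+\mathcal O(|t|^3).
\end{align*}
The mean of this expression over $\theta$ is $1-|B|^2/4+\mathcal O(|B|^4)$. Hence the bounded $\pi$-periodic function $F_2$ has mean $-\varrho^2/4$.

Let $\xi$ be a random sign, and let $s_*$ be independent of $\xi$ and uniformly distributed on $[0,\ell-1]$. Consider $q=\eps\xi q_0(\cdot-s_*)$ on $[0,\ell]$. Outside the bump $|\zeta|$ is constant, and the phase at $s_*$ is $\theta+ks_*$. The sign removes the linear term, and the average of $F_2(\theta+ks_*)$ is $-\varrho^2/4+\mathcal O(1/\ell)$. For a fixed large $\ell$ and all small $\eps$ we therefore have
\begin{align}\label{one block}
\E\,\frac{|\zeta(0)|}{|\zeta(\ell)|}\leq1-2c_1\eps^2
\end{align}
for every initial value, with some $c_1>0$.

If $m$ is not constant, define $\zeta(s)$ with the value $m(s)$. Replacing $m$ by $m(0)$ changes the transfer matrix over $[0,\ell]$, and hence the ratio in \eqref{one block}, by $\mathcal O(\sup|m'|)$. If $c$ is small, \eqref{one block} thus remains valid with $1-c_1\eps^2$ on the right. Now place independent copies of this random bump in $\lfloor T/\ell\rfloor$ consecutive intervals of length $\ell$ and take conditional expectations. The remaining interval, of length less than $\ell$, contributes a bounded factor.
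\end{proof}

\subsection{Mirror profiles}

\begin{lemma}\label{lemma profiles}
Let $\delta>0$.
\begin{itemize}
\item[(i)] There are $q\in C_c^\infty(\R)$ and $\beta_0>0$ such that $|\st(E,\kappa)|+|\sr(E,\kappa)-\sr(E,0)|\leq\delta$ for $E\in I$ and $0\leq\kappa\leq\beta_0$.
\item[(ii)] For every $k$ there are $q\in C_c^\infty(\R)$ of arbitrarily small $C^k$ norm such that $\|\st(\cdot,\pi/4)\|_{L^2(I)}\leq\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Every real solution of \eqref{scaled system} is the real part of $\lambda$ times the solution defining $\sr$ and $\st$, for some $\lambda\in\C$. Its first component oscillates with amplitude $|\lambda||\st|$ to the right of $\supp q$, and with amplitude at least $|\lambda|(1-|\sr|)\geq|\lambda||\st|^2/2$ to the left. For $\kappa\in\{0,\pi/4\}$ and $E\in I$ it follows that
\begin{align}\label{t bound}
|\st|\lesssim|y_-|/|y_+|,
\end{align}
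where $y_-$ and $y_+$ are the values of any nonzero real solution at points to the left and to the right of $\supp q$.

(i) For $\kappa=0$ the system is $\partial_z^2u=(2Eq-E^2)u$. Let $q=E_2$ on an interval of length $T$, with fixed smooth transitions to zero at both ends. On this interval $2Eq-E^2\geq E_1^2$, so that some real solution grows by a factor $\gtrsim\e^{E_1T}$. By \eqref{t bound}, $|\st(E,0)|\leq\delta/2$ on $I$ if $T$ is large. The claim follows by continuity in $\kappa$.

(ii) Apply Lemma \ref{lemma random} with $m=E/\sqrt2$ and a small $\eps$, and take the resulting function as $q^{\pi/4}$. By \eqref{t bound} and $|\st|\leq1$, the expectation of $\|\st(\cdot,\pi/4)\|_{L^2(I)}^2$ is $\lesssim\e^{-c\eps^2T}$. For large $T$ some realization has the required property.
\end{proof}

\end{document}
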